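# Maturity for any number of particles, and torsion in ordered configuration spaces of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F_k\Gamma$ be the space of $k$ distinct ordered points on a finite graph $\Gamma$. We compute $H_1(F_k\Gamma;\mathbb Z)$ for every $k$ and every connected graph other than the trivial cases of a point, an interval and a circle. In particular, we show that this group is torsion-free. It follows that a graph is $k$-mature, in the sense of Farber and Hanbury, if and only if it is mature, so their edge-addition theorem holds for any number of particles. We also show that $H_3(F_5K_{5,10};\mathbb Z)$ has a summand $\mathbb Z/3$. This disproves the conjecture that ordered configuration spaces of graphs have torsion-free homology.

## 1. Introduction

Throughout, $\Gamma$ is a finite connected graph with at least one *essential* vertex, that is, a vertex of valence at least 3. Loops and multiple edges are allowed. Since $F_k\Gamma$ depends only on the topological space $\Gamma$, we suppress all vertices of valence 2.

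Farber and Hanbury [FH] call $\Gamma$ *$k$-mature* if $H_1(F_k\Gamma;\mathbb Z)\to H_1(\Gamma^k;\mathbb Z)$ is an isomorphism, and *mature* if it is 2-mature. Their main theorem says that joining two points $u,v$ of a mature graph by a new edge gives a mature graph, provided $\Gamma-\{u,v\}$ is connected. In [FH, §8] they conjecture a characterization of mature graphs and the torsion-freeness of $H_1(F_2\Gamma)$. They also ask for examples and properties of $k$-mature graphs with $k>2$.

### Previously known results

Ko and Park proved both conjectures. We use their result in the following form.

**Theorem (Ko–Park [KP]).** *The group $H_1(F_2\Gamma;\mathbb Z)$ is free abelian. Write its rank as $2b_1(\Gamma)+q_2$. Then $q_2=0$ if and only if $\Gamma$ is simple, 3-connected and non-planar. If $\Gamma$ is simple, 3-connected and planar, then $q_2=1$.*

They also give an explicit formula for $q_2$ for every graph, and they compute $H_1$ of all *unordered* configuration spaces. Their formula for ordered configurations covers $k=2$ only.

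For $k\ge3$ the best results I know of are the following.

- Chettih and Lütgehetmann [CL] give generators for $H_1(F_k\Gamma)$. They prove that $H_*(F_k\Gamma;\mathbb Z)$ is torsion-free for trees with loops, and conjecture the same for all graphs.
- Hainaut, Knudsen and Wawrykow [HKW] determine the leading asymptotics of the Betti numbers as $k\to\infty$. In degree 1 their hypothesis excludes graphs without cut points. They record torsion-freeness as a folklore conjecture [HKW, Conjecture 1.7].
- An [An] finds torsion of every order for *unordered* configurations on complete bipartite graphs, and notes that no torsion is known in the ordered case.

### New results

**Theorem A.** *For every $k\ge2$ the following are equivalent:*

1. *$\Gamma$ is $k$-mature;*
2. *$\Gamma$ is mature;*
3. *$\Gamma$ is simple, 3-connected and non-planar.*

*If $\Gamma$ is mature and $\hat\Gamma$ is obtained by joining distinct points $u,v\in\Gamma$ by a new edge, then $\hat\Gamma$ is $k$-mature if and only if the space $\Gamma-\{u,v\}$ is connected.*

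This follows from a formula valid for every $\Gamma$. Let $\Gamma^\circ$ be the subgraph formed by the essential vertices and the non-loop edges between them. A *block* is a maximal connected subgraph of $\Gamma^\circ$ that has an edge and no cut vertex of its own. We do not suppress vertices inside $\Gamma^\circ$ or inside a block.

Let $\Theta_m$ be the graph with two vertices joined by $m\ge1$ edges. A *necklace* is a graph obtained from a cycle with at least three vertices by doubling some of its edges (possibly none or all).

For an essential vertex $v$, let $d_v$ be its valence in $\Gamma$, let $\ell_v$ be the number of loops and pendant edges at $v$, and let $s_v$ be the number of blocks containing $v$. Define $p_j(v)$ by
$$\sum_{j\ge1}p_j(v)\frac{t^j}{j!}=1-\frac{(1-(d_v-1)t)\,e^{(s_v-1)t}}{(1-t)^{\ell_v}}. \tag{1}$$
For a block $B$ and $j\ge3$, define $c_j(B)$ by the following table.

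| $B$ | $j=3$ | $j=4$ | $j\ge5$ |
|---|---|---|---|
| $\Theta_1$ | $-2$ | $-3$ | $1-j$ |
| $\Theta_2$ | $1$ | $5$ | $j^2-3j+1$ |
| $\Theta_3$ | $4$ | $2$ | $0$ |
| $\Theta_4$ | $2$ | $0$ | $0$ |
| necklace | $1$ | $0$ | $0$ |
| any other | $0$ | $0$ | $0$ |

**Theorem B.** *For every $k\geq 1$, the group $H_1(F_k\Gamma;\mathbb Z)$ is free abelian of rank $\sum_{j=1}^k\binom kj q_j$. Here $q_1=b_1(\Gamma)$, $q_2$ is the Ko–Park number, and*
$$q_j=\sum_{v\ \mathrm{essential}}p_j(v)+\sum_{B\ \mathrm{block}}c_j(B)\qquad(j\ge3).$$

For example, suppose the space $\Gamma$ has no cut point. Then $\ell_v=0$ and $s_v=1$ for all $v$, so
$$b_1(F_k\Gamma)=k\,b_1(\Gamma)+\binom k2q_2+\binom k3c_3(\Gamma)+\binom k4c_4(\Gamma).$$
The last two terms vanish unless $\Gamma$ is $\Theta_3$, $\Theta_4$ or a necklace. For a simple 3-connected planar graph the rank is $k\,b_1(\Gamma)+\binom k2$.

Theorem B proves the torsion-freeness conjecture in degree 1. In general the conjecture is false.

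**Theorem C.** *The group $H_3(F_5K_{5,10};\mathbb Z)$ has a direct summand $\mathbb Z/3$. For every $i\ge3$ there are $k,m$ such that $H_i(F_kK_{m,2k};\mathbb Z)$ has a direct summand $\mathbb Z/3$.*

I do not know whether torsion occurs in degree 2.

The main tool for Theorems A and B is a Lie algebra whose homology computes $H_*(F_k\Gamma)$ in all degrees and over any field (Theorem 2.2). The proof of Theorem C, in §7, does not use this Lie algebra.

## 2. A Lie algebra model

Lie algebra homology is a standard tool for configuration spaces of manifolds; see the survey [Kn]. Our starting point is instead Świątkowski's complex, with non-commuting edge variables as in [HKW]. We use the Poincaré–Birkhoff–Witt theorem (PBW), Shapiro's lemma, the Künneth formula and the five-term exact sequence for Lie algebras; see [W, Chapter 7].

Fix a field $\mathbb F$. Homology in §§2–5 has coefficients in $\mathbb F$. Let $V$ have basis $x_1,\dots,x_k$, and grade everything by $\mathbb N^k$ using the degrees in the $x_p$. The total degree is called the *weight*. For a graded space $W$ and $S\subseteq[k]$, let $W_S$ be the component in which $x_p$ has degree 1 for $p\in S$ and degree 0 otherwise. Let $L$ be the free Lie algebra on $V$, and let $T=UL$ be the tensor algebra.

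Orient the edges of $\Gamma$. An edge $e$ has an initial half-edge $e^+$ and a terminal half-edge $e^-$; put $\varepsilon(e^\pm)=\pm1$. For an essential vertex $v$ with set of half-edges $H(v)$, put
$$\delta_v=\Big\{a\in\mathbb F^{H(v)}:\sum_h a_h=0\Big\}.$$
Let $\mathfrak f_v$ be the free Lie algebra on $\delta_v\otimes V$, and let $\mathfrak f=\bigoplus_v\mathfrak f_v$, with commuting summands.

For $h\in H(v)$ define a homomorphism $\varphi_h:\mathfrak f\to L$. It sends a generator $a\otimes x$ of $\mathfrak f_v$ to $\varepsilon(h)a_hx$, and it is zero on the other summands. If $h$ is the half-edge at a leaf, put $\varphi_h=0$. Define
$$\mathfrak g=\{\xi\in\mathfrak f:\ \varphi_{e^+}(\xi)=\varphi_{e^-}(\xi)\text{ for every edge }e\}. \tag{2}$$
The weight-one part of $\mathfrak g$ is $H_1(\Gamma)\otimes V$.

**Lemma 2.1.** *For an essential vertex $v$, the image of $(\varphi_h):\mathfrak f_v\to\bigoplus_{h\in H(v)}L$ contains $\bigoplus_h[L,L]$.*

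*Proof.* Each $\varphi_h$ is onto. Hence the elements of the image supported in coordinate $h$ form an ideal of $L$. Choose two other half-edges $h',h''$ at $v$. The element $[(h-h')\otimes x,(h-h'')\otimes y]$ maps to $[x,y]$ in coordinate $h$ and to $0$ elsewhere. So the ideal contains $[L,L]$. ∎

**Theorem 2.2.** *For all $i$,*
$$H_i(F_k\Gamma;\mathbb F)\cong\bigoplus_{S\subseteq[k]}H_i(\mathfrak g)_S .$$

*Proof.* Let $\mathfrak L=\bigoplus_hL$, summed over all half-edges. It acts on $M=\bigotimes_eT$: on the factor $e$, the element $(l_h)$ acts by $u\mapsto l_{e^+}u-ul_{e^-}$. Through $\varphi=(\varphi_h):\mathfrak f\to\mathfrak L$, this makes $M$ an $\mathfrak f$-module. A generator $a\otimes x$ acts as $\sum_ha_hx^{(h)}$, where $x^{(h)}$ appends the letter $x$ at the end $h$ of the word on the corresponding edge.

*Step 1: $H_*(F_k\Gamma)\cong H_*(\mathfrak f;M)_{[k]}$.* We use the ordered Świątkowski cube complex, which is a deformation retract of $F_k\Gamma$ ([Ś], [L]; see also [CL, §2.1] and [HKW, §3.2]). A cell distributes the $k$ particles as follows. Each edge carries a linearly ordered set of particles. Each essential vertex carries nothing, or one resting particle, or one particle moving from the vertex into one of its half-edges. The dimension is the number of moving particles.

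The cellular chain complex is therefore the $[k]$-component of
$$\bigotimes_v\big(\mathbb F\oplus V\oplus(\mathbb F^{H(v)}\otimes V)[1]\big)\otimes M .$$
Here $[1]$ denotes homological degree 1. The boundary of $h\otimes x$ is $x^{(h)}$ minus the particle $x$ resting at $v$.

Replace the vertex factors, one at a time, by $\mathbb F\oplus(\delta_v\otimes V)[1]$. Each replacement gives a subcomplex, and the quotient is the cone of an isomorphism. So the homology does not change.

Since $\mathfrak f_v$ is free, $(\delta_v\otimes V)\otimes U\mathfrak f_v\to U\mathfrak f_v$ is a free resolution of $\mathbb F$. Tensoring these resolutions shows that the resulting complex computes $H_*(\mathfrak f;M)$.

*Step 2: an induced submodule.* Let $\mathfrak d=\{(l_h):l_{e^+}=l_{e^-}\text{ for all }e\}\subset\mathfrak L$, so that $\mathfrak g=\varphi^{-1}(\mathfrak d)$. The algebra $\mathfrak d$ kills $1\in M$. The coordinates $e^+$ form a complementary subalgebra, with enveloping algebra $M$. By PBW, $M\cong U\mathfrak L\otimes_{U\mathfrak d}\mathbb F$.

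Let $\mathfrak K$ be the kernel of the homomorphism $\mathfrak L\to V$ sending $(l_h)$ to $\sum_h\varepsilon(h)\bar l_h$, where $\bar l$ is the weight-one part of $l$. Clearly $\mathfrak K$ contains $\varphi(\mathfrak f)$ and $\mathfrak d$. We claim that
$$\varphi(\mathfrak f)+\mathfrak d=\mathfrak K .$$
In weights at least 2 this follows from Lemma 2.1, because every edge has an essential endpoint. In weight 1, consider the element $\varepsilon(h)x$ placed in coordinate $h$. Modulo $\varphi(\mathfrak f)+\mathfrak d$, it is unchanged when $h$ is replaced by another half-edge at the same vertex or on the same edge. Since $\Gamma$ is connected, it is independent of $h$. This proves the claim.

Thus $\mathfrak f/\mathfrak g\to\mathfrak K/\mathfrak d$ is bijective. By PBW, the $\mathfrak f$-submodule
$$M_0=U\mathfrak K\cdot1\cong U\mathfrak K\otimes_{U\mathfrak d}\mathbb F$$
is isomorphic to $U\mathfrak f\otimes_{U\mathfrak g}\mathbb F$. By Shapiro's lemma, $H_*(\mathfrak f;M_0)\cong H_*(\mathfrak g)$.

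*Step 3: splitting.* Fix a half-edge $h_0$ at an essential vertex $v_0$. Let $y_p\in\mathfrak L$ be $x_p$ placed in coordinate $h_0$. The $y_p$ span a complement of $\mathfrak K$. By PBW,
$$M=\bigoplus_{\alpha\in\mathbb N^k}y^\alpha M_0,\qquad y^\alpha=y_1^{\alpha_1}\cdots y_k^{\alpha_k},$$
and each $y^\alpha$ is injective on $M_0$.

There is a derivation $D_p$ of $\mathfrak f$, of the same multidegree as $x_p$, with $\varphi(D_p\xi)=[y_p,\varphi(\xi)]$. Indeed, take $D_p=0$ on $\mathfrak f_v$ for $v\ne v_0$, and use Lemma 2.1 to choose its values in $\mathfrak f_{v_0}$ on the free generators of $\mathfrak f_{v_0}$.

For $\xi\in\mathfrak f$ and $m\in M$ we then have $y_p(\xi m)=\xi(y_pm)+(D_p\xi)m$. Hence $Y_p=D_p\otimes1+1\otimes y_p$ is a chain endomorphism of the Chevalley–Eilenberg complex $\Lambda\mathfrak f\otimes M$, where $D_p$ acts on $\Lambda\mathfrak f$ as a derivation. Consider the chain map
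$$\bigoplus_\alpha\Lambda\mathfrak f\otimes M_0\longrightarrow\Lambda\mathfrak f\otimes M$$
given by $Y_1^{\alpha_1}\cdots Y_k^{\alpha_k}$ on the summand $\alpha$. It sends $\omega\otimes m$ to $\omega\otimes y^\alpha m$ plus terms in $\Lambda\mathfrak f\otimes y^\beta M_0$ with $|\beta|<|\alpha|$. It is therefore an isomorphism.

So $H_*(\mathfrak f;M)\cong\operatorname{Sym}(V)\otimes H_*(\mathfrak g)$ as graded spaces. Now take the $[k]$-component. ∎

The dimension of $H_i(\mathfrak g)_S$ depends on $S$ only through $|S|$, and it does not depend on $k$.

## 3. Reduction to blocks

For a connected oriented graph $G$ without loops, define
$$\mathfrak n(G)=\Big\{(l_e)\in\bigoplus_{e\in E(G)}L:\ \sum_ee\otimes\bar l_e\in H_1(G)\otimes V\Big\}.$$
As a vector space this Lie algebra is $(H_1(G)\otimes V)\oplus\bigoplus_e[L,L]$.

For a vertex $v$ of a block $B$, let $B_v$ be obtained by deleting the edges not at $v$ and identifying all vertices other than $v$. Thus $B_v\cong\Theta_m$, where $m$ is the valence of $v$ in $B$. Forgetting coordinates gives a homomorphism $\rho_v:\mathfrak n(B)\to\mathfrak n(B_v)$. It is onto, because any two edges of $B$ at $v$ lie on a simple cycle. Put
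$$X(B)=\operatorname{coker}\Big(H_2(\mathfrak n(B))\to\bigoplus_{v\in B}H_2(\mathfrak n(B_v))\Big).$$
For $|S|=j$ put
$$\gamma_j(B)=\dim X(B)_S+\dim H_1(\mathfrak n(B))_S-\sum_{v\in B}\dim H_1(\mathfrak n(B_v))_S .$$

**Proposition 3.1.** *If $|S|=j\ge1$, then $\dim H_1(\mathfrak g)_S=\sum_vp_j(v)+\sum_B\gamma_j(B)$.*

*Proof.* Put $\mathfrak n=\mathfrak n(\Gamma^\circ)=\bigoplus_B\mathfrak n(B)$ and $\mathfrak n_v=\bigoplus_{B\ni v}\mathfrak n(B_v)$. We have surjections $\rho_v:\mathfrak n\to\mathfrak n_v$.

Let $\mathfrak p_v\subseteq\mathfrak f_v$ consist of those $\xi$ such that

- the equations (2) hold for the loops and pendant edges at $v$, and
- the tuple $\psi_v(\xi)=(\varphi_h\xi)$, indexed by the half-edges of $\Gamma^\circ$ at $v$, lies in $\mathfrak n_v$.

In weight 1, these conditions say that $a\in\mathbb F^{H(v)}$ has sum zero on each loop, each pendant edge and each block at $v$. This description and Lemma 2.1 show that $\psi_v:\mathfrak p_v\to\mathfrak n_v$ is onto. Let $\mathfrak r_v$ be its kernel.

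By (2), $\mathfrak g$ is the fibre product of $\bigoplus_v\mathfrak p_v$ and $\mathfrak n$ over $\bigoplus_v\mathfrak n_v$. So each projection $\mathfrak g\to\mathfrak p_v$ is onto, and there is an extension
$$0\to\bigoplus_v\mathfrak r_v\to\mathfrak g\to\mathfrak n\to0.$$
By the Shirshov–Witt theorem, the graded subalgebra $\mathfrak p_v$ of the free Lie algebra $\mathfrak f_v$ is free on homogeneous generators. In particular $H_2(\mathfrak p_v)=0$. The five-term sequences give exact sequences
$$H_2(\mathfrak n)\to\bigoplus_v\mathfrak r_v/[\mathfrak p_v,\mathfrak r_v]\to H_1(\mathfrak g)\to H_1(\mathfrak n)\to0,$$
$$0\to H_2(\mathfrak n_v)\to\mathfrak r_v/[\mathfrak p_v,\mathfrak r_v]\to H_1(\mathfrak p_v)\to H_1(\mathfrak n_v)\to0 .$$
By naturality, the first map of the first sequence factors through $\rho_*:H_2(\mathfrak n)\to\bigoplus_vH_2(\mathfrak n_v)$. Hence, in each multidegree,
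$$\dim H_1(\mathfrak g)=\sum_v\dim H_1(\mathfrak p_v)+\dim\operatorname{coker}\rho_*+\dim H_1(\mathfrak n)-\sum_v\dim H_1(\mathfrak n_v). \tag{3}$$

By the Künneth formula, $H_2(\mathfrak n)$ is the sum of the spaces $H_2(\mathfrak n(B))$ and of mixed terms $H_1(\mathfrak n(B))\otimes H_1(\mathfrak n(B'))$, one for each pair of distinct blocks. The same holds for $H_2(\mathfrak n_v)$. Two blocks share at most one vertex. Their mixed term maps onto the corresponding mixed term at that vertex, and to zero at all other vertices. So $\operatorname{coker}\rho_*=\bigoplus_BX(B)$, and the last three terms of (3) add up to $\sum_B\gamma_j(B)$.

It remains to compute $H_1(\mathfrak p_v)$. Write $[W]=\sum_j\dim W_{[j]}\,t^j/j!$, taken modulo $t^{k+1}$. Then $[W\otimes W']=[W][W']$, and $[\operatorname{Sym}W]=\exp[W]$ when $W$ lies in positive weights.

The multilinear part of a free Lie algebra on $j$ letters has dimension $(j-1)!$. By Lemma 2.1, the $\ell_v$ equations defining $\mathfrak p_v$ in weights at least 2 are independent. Thus
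$$\dim(\mathfrak p_v)_{[1]}=d_v-\ell_v-s_v,\qquad\dim(\mathfrak p_v)_{[j]}=\big((d_v-1)^j-\ell_v\big)(j-1)!\quad(j\ge2).$$
Equivalently,
$$[\mathfrak p_v]=-\log(1-(d_v-1)t)+\ell_v\log(1-t)+(1-s_v)t.$$
PBW and freeness give $\exp[\mathfrak p_v]=[U\mathfrak p_v]=1/(1-[H_1(\mathfrak p_v)])$. So $[H_1(\mathfrak p_v)]$ is the series (1). ∎

In the next two sections we show that $\gamma_j(B)=c_j(B)$ for $j\ge3$, over every field.

## 4. Chessboard complexes

For a connected graph $G$ without loops, let $\bar C(G)$ be the complex $\partial:C_1(G)\to\bar C_0(G)$, where $\bar C_0$ denotes the 0-chains with coefficient sum zero. The map $\partial$ is onto. Let
$$E_S(G)\subseteq\bar C(G)^{\otimes S}$$
be the subcomplex spanned by the tensors whose factors are edges or elements of $\bar C_0$, with no edge repeated. Tensor factors are always permuted using the Koszul sign rule.

**Lemma 4.1.** *We have $H_*(\mathfrak n(G))_S\cong H_*(E_S(G))$. Under this isomorphism, $\rho_v$ is induced by the chain map $\bar C(B)\to\bar C(B_v)$ that kills the edges not at $v$ and identifies the other vertices.*

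*Proof.* The algebra $\mathfrak n(G)$ is the kernel of the surjection $(l_e)\mapsto\sum\partial e\otimes\bar l_e$ from $\bigoplus_eL$ to the abelian Lie algebra $\bar C_0\otimes V$. By Shapiro's lemma,
$$H_*(\mathfrak n(G))=H_*\Big(\bigoplus_eL;\ \operatorname{Sym}(\bar C_0\otimes V)\Big).$$
As in Step 1 of Theorem 2.2, the right side is computed by $\bigotimes_e(\mathbb F\oplus V[1])\otimes\operatorname{Sym}(\bar C_0\otimes V)$. The $S$-component of this complex is $E_S(G)$. Each step is compatible with the projection from $B$ to $B_v$. ∎

The *chessboard complex* $\Delta(S,D)$ has vertex set $S\times D$. Its simplices are the subsets with no two elements in the same row $p\in S$ or the same column $e\in D$. We write $\Delta_{j,m}$ when $|S|=j$ and $|D|=m$.

Orient all edges of $\Theta_m$ in the same direction, so that their common boundary is a basis of $\bar C_0$. Then $E_S(\Theta_m)$ is the augmented chain complex of $\Delta_{j,m}$, shifted up by one. Hence
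$$H_i(\mathfrak n(\Theta_m))_S\cong\tilde H_{i-1}(\Delta_{j,m}). \tag{4}$$

We use two facts from [BLVŽ]. First, $\Delta_{j,m}$ is $(\nu-2)$-connected, where $\nu=\min\{j,m,\lfloor(j+m+1)/3\rfloor\}$. Second, $\Delta_{3,4}$ is a torus.

When $S=\{1,2,3\}$ we need two kinds of 1-cycles, each defined up to sign. Let $e,f,g$ be distinct columns.

- The *hexagon* $\eta(e,f)$ is the 6-cycle $\Delta(S,\{e,f\})$.
- For $\{i,p,q\}=S$, the *square* $t_i(e;f,g)$ is the 4-cycle $(i,f),(p,e),(i,g),(q,e)$.

**Lemma 4.2.** *Let $|S|=j\ge3$.*

(a) *Let $D'\subseteq D$, with $|D'|\ge2$ if $j\ge4$ and $|D'|\ge3$ if $j=3$. Then $H_1(\Delta(S,D'))\to H_1(\Delta(S,D))$ is onto.*

(b) *If $j\ge4$, then $H_1(\Delta_{j,2})$ is spanned by 4-cycles.*

(c) *If $j=3$, the three squares $t_i(e;f,g)$ and the hexagon $\eta(e,f)$ form a basis of $H_1(\Delta(S,\{e,f,g\}))$.*

(d) *If $j=3$, then $\eta(e,f)=\pm t_1(e;f,g)\pm t_1(f;e,g)$ in homology.*

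(e) *If $j=3$ and $g'$ is a fourth column, then $t_1(f;e,g)=\pm t_2(e;f,g')$ in homology.*

*Proof.* (a) Adding a column to $\Delta_{j,m}$ attaches cones along copies of $\Delta_{j-1,m}$. These copies are connected under the stated hypotheses.

(b) The graph $\Delta_{j,2}$ is $K_{j,j}$ minus a perfect matching. Its cycle space is spanned by chordless cycles. Each vertex is adjacent to all but one vertex of the other side. So a chordless cycle has length 4 or 6, and in the latter case it uses exactly three rows. It then lies in a copy of $\Delta_{4,2}$. This is the 1-skeleton of a 3-cube, whose cycle space is spanned by the faces.

(c) Each of the six triangles has exactly one edge between columns $f$ and $g$, and this edge lies in no other triangle. Collapse the triangles through these edges. What remains is a triangle with vertices $(p,e)$, $p\in S$, whose sides are doubled and subdivided. Its three bigons are the squares $t_i(e;f,g)$. The circuit through column $f$ is $\eta(e,f)$.

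(d) The hexagon is $(1,e),(2,f),(3,e),(1,f),(2,e),(3,f)$. Push its edges $(2,f)(3,e)$ and $(2,e)(3,f)$ across the triangles they span with $(1,g)$. The result is the sum of the two squares.

(e) Start with $t_1(f;e,g)$, the cycle $(1,e),(2,f),(1,g),(3,f)$. Replace $(3,f)$ by $(2,g')$, and then replace $(1,g)$ by $(3,e)$. Each replacement is a homotopy across two triangles. The result is $t_2(e;f,g')$. ∎

**Corollary 4.3.** *For $j\ge3$ and $m\ge1$ we have $\gamma_j(\Theta_m)=c_j(\Theta_m)$.*

*Proof.* Both maps $\rho_v$ are isomorphisms. So (4) gives
$$\gamma_j(\Theta_m)=\dim H_1(\Delta_{j,m})-\dim\tilde H_0(\Delta_{j,m}).$$
The complex $\Delta_{j,1}$ consists of $j$ points, giving $1-j$. The complex $\Delta_{j,2}$ is a connected graph with $2j$ vertices and $j(j-1)$ edges, giving $j^2-3j+1$. For $m\ge3$ the complex is connected. Its first Betti number is 4 for $\Delta_{3,3}$, by Lemma 4.2(c), and 2 for the tori $\Delta_{3,4}$ and $\Delta_{4,3}$. It is simply connected when $j+m\ge8$. ∎

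## 5. Blocks with at least three vertices

**Proposition 5.1.** *Let $B$ be a block with at least three vertices, and let $j\ge3$. Then $\gamma_j(B)=1$ if $j=3$ and $B$ is a necklace. Otherwise $\gamma_j(B)=0$.*

*Proof.* Let $S=[j]$. Every vertex $v$ has at least two neighbours in $B$. The graph $B-v$, obtained by deleting $v$ and its edges, is connected.

By (4), $H_1(\mathfrak n(B_v))_S=0$. We also have $H_1(\mathfrak n(B))_S=0$. To see this, let $e$ be an edge and $z$ a cycle with coefficient 1 on $e$. The bracket of $z\otimes x$ with an element $l\in[L,L]$ placed in coordinate $e$ is $[x,l]$ placed in coordinate $e$. Such elements span $\mathfrak n(B)$ in weights at least 3.

Thus $\gamma_j(B)=\dim X$, where
$$X=\operatorname{coker}\Big(H_2(E_S(B))\to\bigoplus_{v\in B}W_v\Big),\qquad W_v=H_1(\Delta(S,D_v)),$$
and $D_v$ is the set of edges of $B$ at $v$. The map to $W_v$ kills every tensor containing an edge not at $v$. It replaces each factor in $\bar C_0$ by its coefficient at $v$.

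Let $X_v$ be the image of $W_v$ in $X$. For an edge $e$, put
$$\omega_e=e\otimes\partial e-\partial e\otimes e .$$
This is a 1-cycle in $\bar C(B)^{\otimes2}$.

**The case $j\ge4$.** Choose non-parallel edges $e,f$ at $v$. By Lemma 4.2(a,b), $W_v$ is spanned by the 4-cycles $(p,e),(r,f),(q,e),(s,f)$ with $p,q,r,s$ distinct. Put $\omega_e$ in positions $p,q$, put $\omega_f$ in positions $r,s$, and put $\partial e$ in all other positions. This gives a 2-cycle of $E_S(B)$. Its image at $v$ is the given 4-cycle, up to sign. Its image at every other vertex is zero, since no other vertex lies on both $e$ and $f$. So $X=0$.

**The case $j=3$.** We first establish two kinds of relations in $X$.

*(R1) Let $e=vw$. If $f,g\in D_v$ are distinct and lie on a simple cycle $z$ that avoids $w$, then each square $t_i(e;f,g)\in W_v$ vanishes in $X$.*

Put $z$ in position $i$ and $\omega_e$ in the other two positions. This is a 2-cycle of $E_S(B)$ whose image at $v$ is $\pm t_i(e;f,g)$. Its image at $w$ is zero because $z$ avoids $w$. Its image at any other vertex is zero because $e$ is killed there.

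*(R2) Let $z$ be a simple cycle through $e=vw$, whose other edges at $v$ and $w$ are $f$ and $f'$. Then the hexagons $\eta(e,f)\in W_v$ and $\eta(e,f')\in W_w$ agree in $X$ up to sign.*

Write $z=e+z'$, and consider the following 2-cycle of $\bar C(B)^{\otimes3}$:
$$\partial\big(e\otimes e\otimes e+z'\otimes e\otimes e+e\otimes z'\otimes e+e\otimes e\otimes z'\big).$$
Since $\partial z'=-\partial e$, the terms containing $e$ twice cancel. What remains is a signed sum of the six permutations of $e\otimes z'\otimes\partial e$, so the cycle lies in $E_S(B)$. Its images at $v$ and $w$ are the two hexagons, up to sign. Its other images are zero.

Call $v$ *thin* if it has exactly two neighbours in $B$, each joined to it by at most two edges.

*Claim. If $v$ is not thin, then $X_v=0$. If $v$ is thin, then $X_v$ is spanned by $\eta(e,f)$, for any choice of non-parallel $e,f\in D_v$.*

Suppose first that $v$ has at least three neighbours. Take a minimal subtree of $B-v$ containing all of them. It has two leaves $w,w'$, and these are neighbours of $v$. Choose edges $e=vw$ and $f=vw'$, and an edge $g$ from $v$ to a third neighbour. The tree stays connected when a leaf is removed. So (R1) kills all the squares $t_i(e;f,g)$ and $t_i(f;e,g)$. By Lemma 4.2(d), $\eta(e,f)$ also vanishes in $X$. By Lemma 4.2(a,c), $X_v=0$.

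Now suppose that $v$ has exactly two neighbours, and let $e,f\in D_v$ be non-parallel. If $D_v=\{e,f\}$, then $\eta(e,f)$ spans $W_v$. Otherwise, after exchanging $e$ and $f$ if necessary, there is an edge $g$ parallel to $f$. Applied to the cycle $f\cup g$, (R1) kills the squares $t_i(e;f,g)$. By Lemma 4.2(a,c), $\eta(e,f)$ spans $X_v$.

If such a vertex is not thin, we can choose $f$ to have two further parallel edges $g,g'$. By Lemma 4.2(d,e),
$$\eta(e,f)=\pm t_1(e;f,g)\pm t_2(e;f,g').$$
Both squares vanish in $X$ by (R1). This proves the claim.

Let $v$ be thin and let $e=vw$. Choose $f\in D_v$ not parallel to $e$, and a simple cycle through $e$ and $f$. The claim and (R2) give $X_v\subseteq X_w$. Since $B$ is connected, it follows that $X=0$ if some vertex is not thin. If all vertices are thin, then $B$ is a necklace and all the $X_v$ coincide, so $\dim X\le1$.

It remains to show that $X\ne0$ for a necklace. Number its vertices $v_i$ cyclically, and orient the edges from $v_i$ to $v_{i+1}$. Let $\theta_i$ be the 1-cochain equal to 1 on the edges from $v_i$ to $v_{i+1}$ and to 0 on the others. Let $\chi_i:\bar C_0\to\mathbb F$ be the coefficient of $v_i$, so that $\chi_i\circ\partial=\theta_{i-1}-\theta_i$. Define a functional on the degree-2 part of $\bar C(B)^{\otimes3}$, evaluated factor by factor without signs, by
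$$\lambda_i=\chi_i\otimes\theta_i\otimes\theta_i-\theta_{i-1}\otimes\chi_i\otimes\theta_i+\theta_{i-1}\otimes\theta_{i-1}\otimes\chi_i .$$
A telescoping sum gives
$$\lambda_i\circ\partial=\theta_{i-1}^{\otimes3}-\theta_i^{\otimes3}. \tag{5}$$

The functional $\lambda_i$ factors through $\bar C(B_{v_i})^{\otimes3}$. Each $\theta_i$ is supported on at most two edges, so the right side of (5) vanishes on tensors of three distinct edges. Hence $\lambda_i$ is a cocycle on $E_S(B_{v_i})$ and defines a functional on $W_{v_i}$.

By (5), $\sum_i\lambda_i$ vanishes on all boundaries in $\bar C(B)^{\otimes3}$. That complex has homology only in degree 3, so $\sum_i\lambda_i$ vanishes on every 2-cycle of $E_S(B)$. The $\lambda_i$ therefore define a functional on $X$.

Let $e$ enter $v_i$ and let $f$ leave it. Only the middle term of $\lambda_i$ contributes to $\lambda_i(\eta(e,f))$, and it contributes $\pm1$. So $X\neq0$. ∎

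## 6. Proofs of Theorems A and B

*Proof of Theorem B.* By Theorem 2.2,
$$\dim H_1(F_k\Gamma;\mathbb F)=\sum_{j=1}^k\binom kj\dim H_1(\mathfrak g)_{[j]} .$$
We check that $\dim H_1(\mathfrak g)_{[j]}=q_j$ over every field.

- For $j=1$, the dimension is $b_1(\Gamma)$.
- For $j=2$, apply the displayed formula with $k=2$, together with the Ko–Park theorem.
- For $j\ge3$, combine Proposition 3.1, Corollary 4.3 and Proposition 5.1.

So the dimension of $H_1(F_k\Gamma;\mathbb F)=H_1(F_k\Gamma;\mathbb Z)\otimes\mathbb F$ does not depend on $\mathbb F$. The group $H_1(F_k\Gamma;\mathbb Z)$ is finitely generated, so it is free of the stated rank. ∎

*Proof of Theorem A.* Every simple cycle of $\Gamma$ misses some open edge. One particle can traverse the cycle while the others rest on that edge. Hence $H_1(F_k\Gamma;\mathbb Z)\to H_1(\Gamma^k;\mathbb Z)$ is onto.

Both groups are free, and each $q_j$ is non-negative because it is a dimension. So $\Gamma$ is $k$-mature if and only if $q_2=\dots=q_k=0$. This gives (1)⇒(2). The equivalence (2)⇔(3) is the Ko–Park theorem.

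Assume (3), so that $q_2=0$. Then $\Gamma=\Gamma^\circ$ is a single block, with $\ell_v=0$ and $s_v=1$ at every vertex. The series (1) is therefore linear. Every vertex has at least three neighbours, so the block is neither a $\Theta_m$ nor a necklace. Thus $q_j=0$ for all $j\ge3$, and $\Gamma$ is $k$-mature.

For the last assertion it now suffices to treat $k=2$. If $\Gamma-\{u,v\}$ is connected, then $\hat\Gamma$ is mature by [FH, Theorem 1]. Otherwise, removing the closed new edge disconnects $\hat\Gamma$, and such a graph is not mature by [FH, §7]. ∎

## 7. Torsion

The idea of comparing $F_k\Gamma$ with a space in which particles may collide at certain vertices, called sinks, is due to Chettih and Lütgehetmann [CL]. Chessboard complexes also appear in An's study of complete bipartite graphs [An]. The new step here is to give each particle a private copy of each sink, which produces a retraction.

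**Proposition 7.1.** *For all $k,m\ge1$ and all $i$, the group $\tilde H_{i-1}(\Delta_{k,m};\mathbb Z)$ is a direct summand of $H_i(F_kK_{m,2k};\mathbb Z)$.*

*Proof.* Let $K=K_{m,2k}$ have parts $\{u_1,\dots,u_m\}$ and $\{a_1,b_1,\dots,a_k,b_k\}$. Let $G_p$ be the subgraph spanned by $a_p,b_p$ and all the $u_r$. Let $\Theta=\Theta_m$ have vertices $a,b$, and let $\bar u_r$ be the midpoint of its $r$-th edge.

Define a folding map $\pi:K\to\Theta$ by $a_p\mapsto a$, $b_p\mapsto b$ and $u_r\mapsto\bar u_r$, sending edges linearly onto half-edges. It restricts to a homeomorphism $G_p\to\Theta$; call the inverse $\iota_p$. Put
$$Y=\{y\in\Theta^k:\ \text{for each }r,\text{ at most one coordinate of }y\text{ equals }\bar u_r\}.$$

Since $\pi^{-1}(\bar u_r)=\{u_r\}$, the map $\pi^k$ sends $F_kK$ into $Y$. Since $G_p\cap G_q=\{u_1,\dots,u_m\}$ for $p\ne q$, the map $\iota_1\times\dots\times\iota_k$ sends $Y$ into $F_kK$. The composite $Y\to F_kK\to Y$ is the identity. So $H_i(Y;\mathbb Z)$ is a direct summand of $H_i(F_kK;\mathbb Z)$.

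Give $\Theta^k$ the product cube structure, where $\Theta$ has only the two vertices $a,b$. Let $Z\subseteq Y$ be the subcomplex of cubes in which no edge occurs twice.

Let $Q$ be a closed cube not in $Z$. Then $Q\setminus Y$ is a nonempty union of slices $\{y_p=y_q=\bar u_r\}$, each of which is an affine subspace through the centre of $Q$. So radial projection from the centre deformation retracts $Q\cap Y$ onto $\partial Q\cap Y$. Applying this to all such cubes, in order of decreasing dimension, gives $Y\simeq Z$.

Over $\mathbb Z$, the cellular complex of $\Theta$ splits as $\mathbb Za\oplus\bar C(\Theta)$. Accordingly, the cellular complex of $Z$ splits as $\bigoplus_{S\subseteq[k]}E_S(\Theta)$, with $E_S$ defined as in §4 using integer coefficients. The summand $E_{[k]}(\Theta)$ is the augmented chain complex of $\Delta_{k,m}$, shifted up by one. ∎

*Proof of Theorem C.* Shareshian and Wachs [SW] prove that
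$$\tilde H_{(k+m-4)/3}(\Delta_{k,m};\mathbb Z)\cong\mathbb Z/3\qquad\text{if } k\le m\le2k-5\text{ and }k+m\equiv1\pmod 3 .$$
In particular $H_2(\Delta_{5,5};\mathbb Z)\cong\mathbb Z/3$, and Proposition 7.1 gives the first assertion. For general $i\ge3$, take $k=\lfloor(3i+1)/2\rfloor$ and $m=\lceil(3i+1)/2\rceil$. ∎
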